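\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}

\begin{document}

\title[A short proof of the minimal decomposition]{On a short proof of the minimal decomposition of $p$-adic polynomial dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37P20; Secondary 11S82, 37B05}
\keywords{$p$-adic dynamical system, minimal component, difference quotient}

\begin{abstract}
Fan and Liao showed that a polynomial of degree at least two over $\Zp$ divides $\Zp$ into finitely many periodic orbits, at most countably many clopen minimal sets, and the points attracted by them. We prove this in about a page, for all primes at once, using a telescoping sum and an idempotent iterate. Neither the lifting of cycles nor the analytic interpolation of iterates is needed. The proof also gives a formula for the minimal components.
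\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$, and write $|\cdot|$ for the absolute value on the ring $\Zp$ of $p$-adic integers. A polynomial $f\in\Zp[x]$ maps $\Zp$ into itself without increasing distances. We denote its iterates by $f^n$. A \emph{ball} is a set $a+p^s\Zp$ with $s\ge0$. A \emph{minimal set} is a nonempty closed set $M$ with $f(M)\subset M$ in which every orbit is dense. A point $x$ is \emph{attracted} by $M$, or lies in its basin, if $\operatorname{dist}(f^n(x),M)\to0$.

Our purpose is to give a short proof of the main theorem of Fan and Liao \cite{FL} (see Theorem \ref{decomposition}).

\begin{introthm}\label{A}
Suppose that $f\in\Zp[x]$ has degree at least $2$. Then
$$\Zp=A\sqcup B\sqcup C,$$
where

{\rm 1)} $A$ is the set of periodic points of $f$, and it is finite;

{\rm 2)} $B=\bigsqcup_i B_i$ is a union of at most countably many minimal sets, each of which is a finite union of balls and hence clopen;

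{\rm 3)} every point of $C$ is attracted by a periodic orbit or by some $B_i$.
\end{introthm}

The sets $B_i$ are the \emph{minimal components} of $f$.

Two approaches to this theorem are available. The original one, which builds on Desjardins and Zieve \cite{DZ}, follows cycles from $\Z/p^n\Z$ to $\Z/p^{n+1}\Z$. It sorts them into four types, with several subtypes and a separate theory for $p=2$, and determines how each type lifts. A classification of the periods is then used to show that the procedure stops. The extensions to power series \cite{SFL} and to rational maps with good reduction \cite{FFLW} rest on the same analysis.

The second approach is analytic. By iterating $f$ and rescaling a periodic ball on which it does not contract, one obtains a map $g$ whose coefficients are close to those of the identity. The iterates of such a map are interpolated by a power series in the time variable (Rivera-Letelier \cite{RL}, Bell \cite{Bell}, Poonen \cite{Poonen}). Mukhamedov proved that the interpolated orbit of a point $a$ is $a+(g(a)-a)\Zp$. We know his result from Terskii \cite[Section 3]{Terskii}, who recovers it from an exact distance formula for $p$-adic flows and a count of residue classes. This is the shortest route to Theorem \ref{A} that we can assemble from the literature. It requires the convergence of a Mahler or Lie series, estimates for $|n!|$, and a pointwise bound on the higher coefficients of that series.

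The idea of the present paper is that the distance formula needs no flow. If the difference quotients of $g$ are $1$ modulo $p^2$, a telescoping sum gives
$$|g^n(a)-a|=|n|\,|g(a)-a|$$
directly (Lemma \ref{orbit}). If $g$ is an iterate of $f$ that is idempotent modulo $p^4$, then near its image the difference quotients are idempotent modulo $p^2$, so they are $0$ or $1$ (Lemma \ref{idempotent}). Besides these two lemmas, we use only the contraction principle and the existence of minimal sets. The argument even applies to maps that are not analytic (Remark \ref{C1}).

Both devices have precedents. For analytic maps, the conclusion of Lemma \ref{orbit} is the result of Mukhamedov and Terskii just described, and its final counting step is the one in \cite{Terskii}. The telescoping sum is a nonlinear form of the textbook proof that $|u^n-1|=|n|\,|u-1|$ for $u\equiv1\pmod{p^2}$. Versions of it modulo $p^n$ underlie the growth of cycles in \cite{DZ,FL} and Anashin's ergodicity criterion for maps that are uniformly differentiable modulo $p^2$ \cite{Anashin}. Normalizing a derivative by iteration is standard \cite{BGT}, and Mallahi Karai and Wei\ss{} \cite{MW} use idempotent powers of matrices to estimate periods in any dimension. Our contribution is to show that these two devices, applied to difference quotients at the single precision $p^2$, prove the whole theorem.

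The other general theorems of \cite{FL} follow with one more computation (see Theorems \ref{periods} and \ref{odometer}). The list of periods is due to Pezda \cite{Pezda}; see also \cite{DZ}.

\begin{introthm}\label{B}
Let $n$ be the period of a periodic point of $f\in\Zp[x]$. If $p\ge5$, then $n=kd$ with $1\le k\le p$ and $d\mid p-1$. If $p=3$, then $n\in\{1,2,3,4,6,9\}$. If $p=2$, then $n\in\{1,2,4\}$, and $n=4$ is possible only if $f$ permutes $\Z/2\Z$ and is not quadratic.
\end{introthm}

\begin{introthm}\label{C}
On each minimal component, $f$ is conjugate to the map $x\mapsto x+1$ on the odometer $\varprojlim_s\Z/kdp^s\Z$, for some $1\le k\le p$ and $d\mid p-1$.
\end{introthm}

Section \ref{local} contains the two lemmas, and Section \ref{global} deduces Theorem \ref{A}. The remaining sections are applications and play no part in that proof. Section \ref{classes} deals with Theorems \ref{B} and \ref{C}. Section \ref{quadratic} describes the minimal components of $2$-adic quadratic polynomials by a single formula.

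\section{Local dynamics on balls}\label{local}

\begin{defn*}
Let $\lambda\in\Zp$. A map $g$ has \emph{slope} $\lambda$ on a ball $D$ if
$$g(x)-g(y)\in(x-y)(\lambda+p^2\Zp)\qquad\text{for all }x,y\in D.$$
\end{defn*}

Only the class of $\lambda$ modulo $p^2$ matters, and slopes multiply under composition. For $g\in\Zp[x]$, the difference quotient
$$\Delta g(x,y)=\frac{g(x)-g(y)}{x-y}$$
belongs to $\Zp[x,y]$, and $\Delta g(a,a)=g'(a)$. Hence $g$ has slope $g'(a)$ on $a+p^2\Zp$.

\begin{lem}\label{orbit}
Suppose that $g$ maps a ball $D$ into itself with slope $1$. Let $a\in D$ and $\delta=g(a)-a$. Then
\begin{equation}\label{distance}
|g^m(a)-g^n(a)|=|m-n|\,|\delta|\qquad(m,n\ge0),
\end{equation}
and the closure of the $g$-orbit of $a$ is $a+\delta\Zp$.
\end{lem}

\begin{proof}
Put $a_n=g^n(a)$. Since $g^n$ has slope $1$,
\begin{equation}\label{shift}
a_{n+k}-a_n\in(a_k-a)(1+p^2\Zp).
\end{equation}
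Summing over $n=0,k,\dots,(j-1)k$ gives
$$a_{jk}-a\in(a_k-a)(j+p^2\Zp).$$
If $j$ is any prime, then $p^2\nmid j$, and so $|a_{jk}-a|=|j|\,|a_k-a|$. Factoring $n$ into primes, we get $|a_n-a|=|n|\,|\delta|$. Together with \eqref{shift}, this proves \eqref{distance}.

The last assertion is clear if $\delta=0$. Otherwise, by \eqref{distance}, the numbers $(a_n-a)/\delta$ lie in $\Zp$, and the first $p^s$ of them are distinct modulo $p^s$. They therefore meet every class modulo $p^s$, for every $s$, and are dense in $\Zp$.
\end{proof}

\begin{lem}\label{idempotent}
Let $f\in\Zp[x]$, $N=(p^4)!$ and $g=f^N$. If $a\in g(\Zp)$, then $g$ maps $D=a+p^2\Zp$ into itself with slope $0$ or $1$.
\end{lem}

\begin{proof}
Modulo $p^4$, every orbit of $f$ enters a cycle within $N$ steps, and the length of that cycle divides $N$. Thus
\begin{equation}\label{idem}
g^2(x)\equiv g(x)\pmod{p^4}\qquad(x\in\Zp).
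\end{equation}
In particular $g(a)\equiv a\pmod{p^4}$, so $g(D)\subset D$. Let $\lambda$ be the slope of $g$ on $D$, and let $b=a+p^2$. By \eqref{idem},
$$\lambda^2p^2\equiv g^2(b)-g^2(a)\equiv g(b)-g(a)\equiv\lambda p^2\pmod{p^4}.$$
Hence $p^2\mid\lambda(\lambda-1)$. One of the two factors is a unit, so $\lambda\equiv0$ or $1\pmod{p^2}$.
\end{proof}

\section{The minimal decomposition}\label{global}

We recall three facts about a continuous self-map $f$ of a compact metric space. Every nonempty closed invariant set contains a minimal set, by Zorn's lemma. Distinct minimal sets are disjoint. Finally, a minimal set $M$ satisfies $f(M)=M$, because $f(M)$ is closed and invariant.

\begin{thm}\label{decomposition}
Let $f\in\Zp[x]$ have degree at least $2$, and let $N=(p^4)!$. Then Theorem \ref{A} holds, and $A$ is the set of roots of $f^N(x)-x$ in $\Zp$.
\end{thm}

\begin{proof}
Put $g=f^N$ and let $A$ be the set of fixed points of $g$ in $\Zp$. It is finite, since $\deg g\ge2$.

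\emph{A minimal set $M$ disjoint from $A$ is open.} Take $a\in M$. As $M=g(M)$, Lemma \ref{idempotent} applies to $a$. If the slope were $0$, then $g$ would be a contraction of $D$, and $g^n(a)$ would converge to a point of $A\cap M$. So the slope is $1$. By Lemma \ref{orbit}, $M$ contains $a+(g(a)-a)\Zp$, which is a ball because $a\notin A$. This proves the claim.

A periodic orbit is a minimal set that is not open. It therefore meets $A$, and so is contained in $A$. Thus $A$ is the set of all periodic points, which gives 1).

Let the $B_i$ be the minimal sets other than the periodic orbits. They are disjoint from $A$, hence open, and by compactness each is a finite union of balls. They are pairwise disjoint and each contains an integer, so there are at most countably many. This gives 2).

Let $C$ be the rest of $\Zp$, and let $x\in C$. The closure of the orbit of $x$ contains a minimal set $M$, so $\inf_n\operatorname{dist}(f^n(x),M)=0$. These distances do not increase with $n$, because $f$ is $1$-Lipschitz and $f(M)\subset M$. Hence they tend to $0$, which gives 3).
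\end{proof}

The proof of Theorem \ref{A} is now complete. It also shows that the following formula, with $n=N$, describes every minimal component.

\begin{cor}\label{formula}
Let $f\in\Zp[x]$, and suppose that $f^n$ maps a ball $D$ into itself with slope $1$, where $n\ge1$. Then every $a\in D$ lies in a minimal set of $f$, namely
$$\{a,f(a),\dots,f^{n-1}(a)\}+\bigl(f^n(a)-a\bigr)\Zp.$$
\end{cor}

\begin{proof}
Put $\delta=f^n(a)-a$ and $E=a+\delta\Zp$. Since $f^n$ is an isometry on $D$ and $f$ is $1$-Lipschitz, so is each $f^i$ with $i<n$. By counting residue classes, $f^i$ maps $E$ onto $f^i(a)+\delta\Zp$. So the displayed set is $M=\bigcup_{i<n}f^i(E)$, which by Lemma \ref{orbit} is the closure of the orbit of $a$. For $x\in E$ we have $f^n(x)-x\in\delta(1+p^2\Zp)$, so the $f^n$-orbit of $x$ is also dense in $E$. Every orbit in $M$ visits $E$, and is therefore dense in $M$.
\end{proof}

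\begin{rem}\label{C1}
Let $f:\Zp\to\Zp$ be any $1$-Lipschitz map that, for some $r$, has a slope on every ball of radius $p^{-r}$. This holds, for instance, when $\Delta f$ extends continuously to the diagonal. The iterates of $f$ have the same property, and Lemma \ref{idempotent} holds with $N=(p^{r+2})!$, $D=a+p^r\Zp$ and $b=a+p^r$, working modulo $p^{r+2}$. The proof of Theorem \ref{decomposition} then applies unchanged, except that the set $A$ of fixed points of $f^N$ need not be finite.
\end{rem}

\begin{rem}
In Remark \ref{C1}, slopes modulo $p$ would not suffice. Let $f$ add $1$, with carry, to the $p$-adic digits of even index, and leave those of odd index alone. If $x$ and $y$ first differ at the $s$-th digit, the same carry reaches that digit in both. Hence $f(x)-f(y)\in(x-y)(1+p\Zp)$. But the minimal sets of $f$ are obtained by fixing the digits of odd index. There are uncountably many of them, and each is infinite with empty interior.
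\end{rem}

\section{Periods and conjugacy classes}\label{classes}

The exponent $N$ above is wasteful. The next lemma provides a small one.

\begin{lem}\label{pth}
Let $h\in\Zp[x]$ and $a\in\Zp$. Suppose that $\delta=h(a)-a$ and $\alpha=h'(a)-1$ are divisible by $p$.

{\rm (i)} The map $h^p$ sends $a+p^2\Zp$ into itself with slope $1$.

{\rm (ii)} If $p\ge5$, or if $p=3$ and $9\mid\delta$, then $|h^p(a)-a|=|p\delta|$.
\end{lem}

\begin{proof}
Put $a_j=h^j(a)\in a+p\Zp$. Then
\begin{equation}\label{product}
a_{j+1}-a_j=\delta\prod_{i<j}\Delta h(a_{i+1},a_i),
\end{equation}
and each factor in the product is $1$ modulo $p$. So $a_j\equiv a+j\delta\pmod{p^2}$. With $\beta=\delta\,h''(a)/2\in p\Zp$, the Taylor expansion of $h$ at $a$ gives
$$\Delta h(a_i,a_j)\equiv1+\alpha+(i+j)\beta\pmod{p^2}.$$
Therefore $a_p\equiv a\pmod{p^2}$ and
$$(h^p)'(a)=\prod_{j<p}\Delta h(a_j,a_j)\equiv1+p\alpha+p(p-1)\beta\equiv1\pmod{p^2},$$
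which proves (i). The product in \eqref{product} is $1+j\alpha+j^2\beta$ modulo $p^2$. Summing over $j<p$,
$$a_p-a\in\delta\Bigl(p+\frac{p(p-1)}2\,\alpha+\frac{p(p-1)(2p-1)}6\,\beta+p^2\Zp\Bigr).$$
Under the hypotheses of (ii), the terms in $\alpha$ and $\beta$ are divisible by $p^2$.
\end{proof}

Now let $M$ be a minimal set of $f\in\Zp[x]$, and let $a\in M$. By minimality, $a$ is periodic modulo $p^s$ for each $s\ge1$. Denote its period by $n_s$, and put
$$k=n_1\le p,\qquad\phi=f^k,\qquad\lambda=\phi'(a).$$
If $p\mid\lambda$, then $\phi$ is a contraction of $a+p\Zp$, so $M$ is a periodic orbit of period $k$. Otherwise let $d\mid p-1$ be the order of $\lambda$ modulo $p$. Then Lemma \ref{pth} applies to $h=\phi^d$. In particular, one may take $n=kdp$ in Corollary \ref{formula}.

\begin{thm}\label{periods}
If $M$ is a periodic orbit of period $n$, then $n/k$ is an integer. It divides $p-1$ if $p\ge5$, and it is at most $p$ if $p\le3$.
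\end{thm}

\begin{proof}
Clearly $k\mid n$, and we may assume $p\nmid\lambda$. The orbit of $a$ is finite, so Lemmas \ref{pth}(i) and \ref{orbit} force $h^p(a)=a$. Thus $n/k$ divides $dp$. This settles the case $p\le3$, $d=1$.

In the remaining cases Lemma \ref{pth}(ii) applies. Indeed, if $p=3$ and $d=2$, then $\lambda\equiv-1\pmod3$, and both factors of
$$h(a)-a=\bigl(\phi(a)-a\bigr)\bigl(1+\Delta\phi(\phi(a),a)\bigr)$$
are divisible by $3$. We conclude that $h(a)=a$, so $n/k$ divides $d$.
\end{proof}

Since $k\le p$, this gives the lists in Theorem \ref{B}. If $p=2$ and $n=4$, then $k=2$, so $f$ exchanges the two classes modulo $2$. Quadratic polynomials are excluded in Section \ref{quadratic}.

\begin{thm}\label{odometer}
If $M$ is infinite, then $(M,f)$ is conjugate to $x\mapsto x+1$ on $\varprojlim_s\Z/kd'p^s\Z$ for some divisor $d'$ of $p-1$.
\end{thm}

\begin{proof}
The reduction of $M$ modulo $p^s$ is one cycle of length $n_s$. Hence $n\mapsto f^n(a)$ extends to a conjugacy from the map $x\mapsto x+1$ on $\varprojlim\Z/n_s\Z$ to $(M,f)$.

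As $M$ is infinite, $p\nmid\lambda$ and $n_s\to\infty$. Applying \eqref{distance} to $h^p$ gives $h^{p^{s+1}}(a)\equiv a\pmod{p^s}$, so $n_s\mid kdp^{s+1}$. Also $k\mid n_s\mid n_{s+1}$. It follows that $n_s=kd'p^{e_s}$ for large $s$, with $d'\mid d$ fixed and $e_s\to\infty$. Each term of either sequence $(n_s)$, $(kd'p^s)$ thus divides a term of the other, and the two sequences define the same odometer.
\end{proof}

Balls are infinite, so Theorem \ref{C} follows.

\section{Quadratic polynomials on $\Z_2$}\label{quadratic}

The substitution $x\mapsto ux$ conjugates $ux^2+bx+c$, where $u\ne0$, to the restriction of $x^2+bx+uc$ to $u\Z_2$. It is therefore enough to treat monic polynomials. Their minimal components are listed case by case in \cite[Section 6]{FL}. Corollary \ref{formula} covers all the cases together.

\begin{thm}\label{quad}
Let $f(x)=x^2+bx+c$ with $b,c\in\Z_2$.

{\rm 1)} If $b$ is even, every point is attracted by one of two fixed points when $c$ is even, and by a single orbit of period $2$ when $c$ is odd.

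{\rm 2)} If $b$ is odd, then $f(\Z_2)\subset c+2\Z_2$, and every $a\in c+2\Z_2$ lies in the minimal set
$$\{a,f(a)\}+\bigl(a^2+(b-1)a+c\bigr)\bigl(a^2+(b+1)a+b+c+1\bigr)\Z_2.$$
In particular, no periodic point has period greater than $2$.
\end{thm}

\begin{proof}
We have $\Delta f(x,y)=x+y+b$. If $b$ is even, then $f(x)\equiv x+c\pmod2$, and $f$ shrinks distances by a factor of at least $2$ on each class modulo $2$. The contraction principle gives 1).

If $b$ is odd, then $f(x)\equiv c\pmod2$, and $f$ is an isometry on $c+2\Z_2$. It permutes the two classes modulo $4$ in this ball, and has slope $2c+b$ on both. So $f^2$ maps each of them into itself with slope $(2c+b)^2\equiv1\pmod4$. Now apply Corollary \ref{formula} with $n=2$, noting that
\[
f^2(a)-a=\bigl(f(a)-a\bigr)\bigl(f(a)+a+b+1\bigr).\qedhere
\]
\end{proof}

For example, if $f(x)=x^2+x$ and $a\ne0$ is even, the component of $a$ is $\{a,a+a^2\}+2a^2\Z_2=a+a^2\Z_2$. If $f(x)=x^2+x+c$ with $c\equiv1\pmod4$ and $a$ is odd, both factors in 2) are $2$ modulo $4$, so the only component is $1+2\Z_2$. These are Theorems E and F of \cite{FL}.

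\begin{thebibliography}{99}

\bibitem{Anashin} V. S. Anashin, \emph{Uniformly distributed sequences of $p$-adic integers}, Discrete Math. Appl. \textbf{12} (2002), 527--590.

\bibitem{Bell} J. P. Bell, \emph{A generalised Skolem--Mahler--Lech theorem for affine varieties}, J. London Math. Soc. (2) \textbf{73} (2006), 367--379; corrigendum, \textbf{78} (2008), 267--272.

\bibitem{BGT} J. P. Bell, D. Ghioca and T. J. Tucker, \emph{The dynamical Mordell--Lang problem for \'etale maps}, Amer. J. Math. \textbf{132} (2010), 1655--1675.

\bibitem{DZ} D. L. Desjardins and M. E. Zieve, \emph{Polynomial mappings mod $p^n$}, arXiv:math/0103046.

\bibitem{FFLW} A. H. Fan, S. L. Fan, L. M. Liao and Y. F. Wang, \emph{Minimality of $p$-adic rational maps with good reduction}, arXiv:1511.04856.

\bibitem{FL} A. H. Fan and L. M. Liao, \emph{On minimal decomposition of $p$-adic polynomial dynamical systems}, Adv. Math. \textbf{228} (2011), 2116--2144; arXiv:1010.5583.

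\bibitem{SFL} S. L. Fan and L. M. Liao, \emph{Dynamics of convergent power series on the integral ring of a finite extension of $\mathbb{Q}_p$}, arXiv:1401.1062.

\bibitem{MW} K. Mallahi Karai and C. Wei\ss, \emph{Dimensions of orbit closures and discrepancy for dynamical $p$-adic sequences}, arXiv:2607.26897.

\bibitem{Pezda} T. Pezda, \emph{Polynomial cycles in certain local domains}, Acta Arith. \textbf{66} (1994), 11--22.

\bibitem{Poonen} B. Poonen, \emph{$p$-adic interpolation of iterates}, Bull. Lond. Math. Soc. \textbf{46} (2014), 525--527; arXiv:1307.5887.

\bibitem{RL} J. Rivera-Letelier, \emph{Dynamique des fonctions rationnelles sur des corps locaux}, Ast\'erisque \textbf{287} (2003), 147--230.

\bibitem{Terskii} K. Terskii, \emph{Orbits of $p$-adic flows: balls, time-one maps and minimal group actions}, arXiv:2611.24982.

\end{thebibliography}

\end{document}
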